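# A short proof of the Kazhdan–Varshavsky endoscopic decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazhdan and Varshavsky proved that, for $p>\dim G^{\rm der}$, the $\kappa$-weighted character sums of a cuspidal Deligne–Lusztig $L$-packet are endoscopically stable and compatible with inner twistings. We give a short proof of the full statement. We do not assume Waldspurger's theorem on the Fourier transform. What is needed of it follows by applying Poisson summation to convolution with a Gaussian.

## 1. Introduction

### 1.1. The theorem

Let $E/\mathbb Q_p$ be finite, with integers $\mathcal O$, maximal ideal $\mathfrak p$, residue field $\mathbb F_q$ and absolute Galois group $\Gamma$. For a torus $S$ put $\hat S=\operatorname{Hom}(X_*(S),\mathbb C^\times)$. The Tate–Nakayama pairing $\langle\,,\rangle$ identifies $\pi_0(\hat S^\Gamma)$ with the dual of $H^1(E,S)$.

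Let $G$ be a connected reductive $E$-group with centre $Z$ and absolute Weyl group $W$. Put $e(G)=(-1)^{\operatorname{rk}_EG^{\rm ad}}$. Let $a_0:T\hookrightarrow G$ be an unramified elliptic maximal torus, regarded as a subgroup. Let $\kappa\in\hat T^\Gamma$. Let $\theta$ be a character of $T(E)$ in general position and of depth zero, that is, trivial on $\ker(T(\mathcal O)\to T(\mathbb F_q))$.

Each embedding $a$ stably conjugate to $a_0$ gives a cuspidal representation $\pi_{a,\theta}$, compactly induced from a Deligne–Lusztig representation. Summing over conjugacy classes of such $a$, put
$$\chi_{a_0,\kappa,\theta}=e(G)\sum_a\langle\operatorname{inv}(a,a_0),\kappa\rangle\,\chi(\pi_{a,\theta}).$$

Let $\mathcal E=\mathcal E_{(a_0,\kappa)}=(s,\rho)$ be the associated endoscopic datum. Thus $s$ is the image of $\kappa$ in $\hat G$, and $\rho$ is the Galois action on $\hat T$ modulo the Weyl group of $\hat G_s^0$. A strongly regular $\gamma\in G(E)$ with centralizer $S$, together with $\xi\in\hat S^\Gamma$, similarly gives a datum $\mathcal E_{(\gamma,\xi)}$. It also gives the distribution
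$$O^\xi_\gamma=\sum_{\gamma_1}\langle\operatorname{inv}(\gamma_1,\gamma),\xi\rangle O_{\gamma_1},$$
a sum over the conjugacy classes in the stable class of $\gamma$. Centralizers of stably conjugate elements always carry compatible measures.

Let $\varphi:G\to G'$ be an inner twisting, and let $a_0':T\hookrightarrow G'$ be stably conjugate to $a_0$. Changing $\varphi$ by an inner automorphism, we assume $a_0'=\varphi a_0$. Then $\varphi^{-1}\circ{}^\sigma\varphi=\operatorname{Int}(t_\sigma)$ with $t_\sigma\in T^{\rm sc}(\bar E)$.

Suppose that $\mathcal E_{(\gamma,\xi)}\cong\mathcal E$ and that $\gamma'=\varphi(g\gamma g^{-1})\in G'(E)$, with $g\in G^{\rm sc}(\bar E)$. The invariant $\Delta(\gamma',\gamma;\xi)=\big\langle\frac{\gamma',\gamma;\xi}{a_0',a_0;\kappa}\big\rangle$ of [KV1, Appendix] is defined as follows. Put $R=(S^{\rm sc}\times T^{\rm sc})/Z(G^{\rm sc})$. Choose a conjugation $j:S\to T$ over $\bar E$ which identifies the two endoscopic data for $G^{\rm sc}$. The pullback of $\kappa$ along
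$$R\to T,\qquad (x,t)\mapsto j(x)t^{-1},$$
is an element $\kappa_j\in\hat R^\Gamma$, denoted $\xi/\kappa$ in [KV1]. Then
$$\Delta(\gamma',\gamma;\xi)=\big\langle\,(g^{-1}t_\sigma\sigma(g),\,t_\sigma),\ \kappa_j\big\rangle. \tag{1}$$
This is independent of $j$ when $\varphi$ is *$\mathcal E$-admissible*, that is, when its class in $H^1(E,G^{\rm ad})$ is orthogonal to the group $Z(\mathcal E)\subset Z(\hat G^{\rm sc})^\Gamma$ measuring the ambiguity in $\kappa_j$. We make no other use of admissibility.

Let $\phi,\phi'$ be locally constant compactly supported measures on $G(E)$ and $G'(E)$. The definition in [KV1] of their being *$(a_0,a_0';\kappa)$-indistinguishable* amounts to the following conditions, for all $(\gamma,\xi)$ and $(\gamma',\xi)$ whose datum is isomorphic to $\mathcal E$:

* $O^\xi_\gamma(\phi)=\Delta(\gamma',\gamma;\xi)\,O^\xi_{\gamma'}(\phi')$ if $\gamma$ and $\gamma'$ are stably conjugate;
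* $O^\xi_\gamma(\phi)=0$ if $\gamma$ has no stable conjugate in $G'(E)$, and symmetrically for $\gamma'$.

**Main Theorem** (Kazhdan–Varshavsky). *Assume that $p>\dim G^{\rm der}$ and that $\varphi$ is $\mathcal E$-admissible. Then*
$$\chi_{a_0,\kappa,\theta}(\phi)=\chi_{a_0',\kappa,\theta}(\phi')$$
*for all $(a_0,a_0';\kappa)$-indistinguishable $\phi,\phi'$. In particular, taking $\phi'=0$, the distribution $\chi_{a_0,\kappa,\theta}$ is $\mathcal E$-stable.*

### 1.2. Earlier proofs

The proof is sketched in [KV1] and given in the long paper [KV2]. It reduces to topologically unipotent elements, passes to the Lie algebra, and applies Springer's hypothesis. We keep this outline. The proof in [KV2] has two difficult parts.

* It generalizes theorems of Waldspurger [Wa] and Kazhdan–Polishchuk [KP] on the Fourier transform. This uses a trace formula and test functions whose transforms are computed by stationary phase.
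* It compares endoscopic data and the invariants (1) for $G$ with those for its centralizers. The supporting theory includes a case-by-case argument.

DeBacker and Reeder [DR] treated $\kappa=1$ by a similar method, with a bound on $p$ depending on the ramification of $E$. The transfer results of [Kal] and [KV3] use the fundamental lemma. Bezrukavnikov and Varshavsky [BV] treat equal characteristic using affine Springer fibres and a theorem of Yun.

Fu [Fu1] and Kazhdan–Varshavsky [KV4] prove, respectively, stability and endoscopic decomposition for elliptic Fargues–Scholze packets. That route uses the spectral action, the Hansen–Kaletha–Weinstein formula and theorems of Arthur. Applying it to the present packets also requires a comparison of parameters; see [CF, Fu2].

### 1.3. What is new

The theorem is not new. The proof replaces both difficult parts by short arguments.

1. **Gaussians (§3).** We apply Poisson summation to convolution with a Gaussian. By weak approximation, this operator can be prescribed at one place while it fixes a given test function at another. No auxiliary Fourier transform has to be computed, and the only object to be globalized is $(G,T)$.
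2. **A statement that descends (§§2, 5).** We treat all pure inner forms together and remember only the Weyl orbit of $\kappa$. Descent then involves no endoscopic data, no admissibility and no cancellation. Elliptic and non-elliptic elements are treated alike.
3. **One auxiliary group (§6).** For $(G\times T)/Z$, the twisting $\varphi$ becomes pure and (1) becomes an ordinary Tate–Nakayama pairing.

The use of Poisson summation for stability is due to Waldspurger. The relation between Gaussians and the Fourier transform is Weil's [We]; it was used for Jacquet–Rallis orbital integrals by Beuzart-Plessis [BP] and W. Zhang [Zh]. Treating pure inner forms together goes back to Vogan and is used in [DR]. Passage to a connected centre is used in [BV, KV4].

We use standard Bruhat–Tits theory, reduction theory and Galois cohomology, and Harish-Chandra's regularity theorems. As in [KV1], we also use two theorems about finite groups: Springer's hypothesis (6) and the Deligne–Lusztig character formula (9). No result on stability or transfer is assumed.

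## 2. A statement about pure inner forms

Write $\mathfrak g=\operatorname{Lie}G^{\rm ad}$ and $\mathfrak t=\operatorname{Lie}(T/Z)$. Let $B$ be the Killing form and $A$ the maximal split central torus of $G$. "Regular" means regular semisimple.

### 2.1. Pairs

Let $V$ be a $G$-variety: $G$, $\mathfrak g$, or the variety of conjugates of $a_0$. For $z\in Z^1(E,G)$, let $V_z$ be $V$ with Galois action $v\mapsto z_\sigma\cdot\sigma(v)$. A *pair* is $(z,v)$ with $v\in V_z(E)$. The group $G(\bar E)$ acts on pairs by
$$g(z,v)=(gz_\sigma\sigma(g)^{-1},\,gv).$$

Suppose that the stabilizer of $v$ is a maximal torus $S\subset G_z$. The *extended class* of $(z,v)$ consists of all pairs of the form $(z',gv)$. Its orbits are represented by the pairs $(cz,v)$, for $c\in H^1(E,S)$. The pair $(z',gv)$ corresponds to
$$c_\sigma=g^{-1}z'_\sigma\,\sigma(g)\,z_\sigma^{-1}. \tag{2}$$
Changing the base pair translates this parametrization. These definitions make sense over any field of characteristic zero.

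For $\xi\in\hat S$, write $\xi\sim\kappa$ if some conjugation $T\to S$ by an element of $G(\bar E)$ carries $\kappa$ to $\xi$.

**Definition.** An invariant function $F$ on pairs has *type $\kappa$* at $(z,v)$ if $c\mapsto F(cz,v)$ is a linear combination of the characters $\langle c,\xi\rangle$ with $\xi\in\hat S^\Gamma$ and $\xi\sim\kappa$.

An *embedding* into $G_z$ will mean an $E$-embedding $b:T\to G_z$ which is $G(\bar E)$-conjugate to $a_0$. Its *weight* is $\kappa(z,b)=\langle c,\kappa\rangle$, where $c\in H^1(E,T)$ is the position (2) of $(z,b)$ relative to $(1,a_0)$.

### 2.2. Deligne–Lusztig functions

For an embedding $b$, the apartment of $b(T)$ in the reduced building over $E^{\rm nr}$ has a unique Galois-fixed point $x_b$. Let $K_b\subset G_z(E)$ be the parahoric subgroup at $x_b$, let $K_b^+$ be its pro-unipotent radical, and let $L_b$ be its reductive quotient. Bars denote reduction.

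Let $R_b^\theta$ be the virtual Deligne–Lusztig character of $L_b(\mathbb F_q)$ attached to $\bar b$ and $\theta$. Define a function $r_b$ on $G_z(E)$, supported on $A(E)K_b$, by
$$r_b(\zeta k)=\theta(\zeta)R_b^\theta(\bar k)\qquad(\zeta\in A(E),\ k\in K_b).$$
Since $T$ is unramified and elliptic, $T(E)=A(E)T(\mathcal O)$. Hence
$$A(E)K_b=Z(E)K_b=b(T(E))K_b.$$
The compact elements of this group lie in $K_b$, and $r_b$ transforms under $Z(E)$ by $\theta$.

An element $u$ is *topologically unipotent* if $u^{p^n}\to1$. Let $Q_b$ be the restriction of $r_b$ to the open set of such elements. It is the Green function of $L_b$, inflated and extended by zero, so it does not depend on $\theta$.

The *class* $[b]$ is the $K_b$-orbit of $b$. The objects $x_b$, $K_b$, $r_b$ and $\kappa(z,b)$ depend only on $[b]$.

We say that a series $\sum F_i$ of locally constant functions on a $p$-adic manifold *converges weakly* if each test measure pairs to zero with all but finitely many $F_i$. Its sum is then a distribution. Pushforward of test measures along a surjective submersion is surjective. So weak convergence, and the value of the sum, are compatible with pullback along submersions and can be checked after a surjective one.

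**Theorem 1.** *Assume $p>\dim\mathfrak g$, and let $\theta$ be any character of depth zero. On the strongly regular set of each $G_z(E)$, the series*
$$\Theta(z,\cdot)=\sum_{[b]}\kappa(z,b)\,r_b$$
*converges weakly to a locally constant function. The function $\Theta$ has type $\kappa$ at every strongly regular pair.*

We use the following standard consequences of $p>\dim\mathfrak g$.

* **(P1)** There are fewer than $p$ roots, and $p\nmid|W|$. The Killing form is perfect over $\mathbb Z_p$ on the Chevalley lattice [SS, I.4.8].
* **(P2)** A topologically unipotent element fixing $x_b$ lies in $K_b$. Indeed, $K_b$ is the kernel of the Kottwitz homomorphism on the stabilizer of $x_b$ [HR], and its target $\pi_1(G)$ has no $p$-torsion.

## 3. Gaussians and Poisson summation

This section needs no hypothesis on $p$. The results of §§3–4 are immediate when $G$ is a torus, so we assume $\mathfrak g\neq0$.

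### 3.1. Test families

Fix an invariant volume form on $G$. It is rational on every $G_z$ and gives compatible Haar measures. Fix a nontrivial character $\psi$ of $E$, and give $\mathfrak g_z(E)$ the measure that is self-dual for $\psi\circ B$. These measures also come from one volume form, up to a constant independent of $z$.

A *test family* is $f=(f_z)$ with $f_z\in C_c^\infty(\mathfrak g_z(E))$, where $z$ runs over representatives of the finite set $H^1(E,G)$. Its orbital integrals define an invariant function $O_f$ on regular pairs. For a regular pair $(z,Y)$ with centralizer $S$, and $\xi\in\hat S^\Gamma$, put
$$O^\xi_{z,Y}(f)=\sum_{c\in H^1(E,S)}\langle c,\xi\rangle\,O_f(cz,Y).$$
Call $f$ *null* if $O^\xi_{z,Y}(f)=0$ for all regular $(z,Y)$ and all $\xi\in\hat S^\Gamma$ with $\xi\sim\kappa$.

Let $\omega\subset\operatorname{Lie}(S/Z)(E)$ be a compact open set of regular elements, no two of which are geometrically conjugate. Conjugation gives an open embedding
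$$\coprod_{c\in H^1(E,S)}G_{cz}(E)/S(E)\times\omega\ \longrightarrow\coprod_{z'\in H^1(E,G)}\mathfrak g_{z'}(E), \tag{3}$$
whose Jacobian depends only on the point of $\omega$. This has two consequences.

* **(T1)** Given a function $h$ on $H^1(E,S)$, there is a test family $f$, supported in the image of (3), with $O_f(cz,Y')=h(c)$ for all $Y'\in\omega$.
* **(T2)** Let $F$ be an invariant locally constant function on regular pairs which annihilates all null families with regular support. Then $F$ has type $\kappa$.

To see (T2), let $h$ satisfy $\sum_ch(c)\langle c,\xi\rangle=0$ for all $\xi\in\hat S^\Gamma$ with $\xi\sim\kappa$. The family in (T1) is then null. Taking $\omega$ to be a small neighbourhood of $Y$ gives $\sum_ch(c)F(cz,Y)=0$. Linear duality finishes the argument.

### 3.2. The key proposition

On each $\mathfrak g_z(E)$, and hence on test families, define
$$\mathcal Ff(X)=\int f(Y)\psi(B(X,Y))\,dY,\qquad N_\tau f(Y)=\psi\big(\tfrac\tau2B(Y,Y)\big)f(Y),\qquad C_\tau=\mathcal F^{-1}N_\tau\mathcal F,$$
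for $\tau\in E$. The operators $C_\tau$ form a group. Since $\mathcal Ff$ has compact support, *$C_\tau f=f$ for all sufficiently small $\tau$*.

**Proposition 2.** *If $f$ is null, then $O^\kappa_{1,X}(C_\tau f)=0$ for all $\tau\in E$ and all regular $X\in\mathfrak t(E)$.*

*Proof.* **Step 1: globalization.** Let $E(\zeta)$ be the splitting field of $T$, with $\zeta$ a root of unity. Choose a number field $k_0$ dense in $E$, and put $k'=k_0(\zeta)$ and $k=k'\cap E$. Then $E=k_v$ for a place $v$, and $\operatorname{Gal}(k'/k)=\operatorname{Gal}(E(\zeta)/E)$ is cyclic. By Chebotarev's theorem, some other finite place $v'$ is inert in $k'$.

For a $k$-torus $S$, Tate–Nakayama duality gives an exact sequence
$$H^1(k,S)\to\bigoplus_\nu H^1(k_\nu,S)\to\operatorname{Hom}\big(\pi_0(\hat S^{\Gamma_k}),\mathbb C^\times\big), \tag{4}$$
whose first map has finite kernel.

The action of $\operatorname{Gal}(k'/k)$ on the root datum of $(G,T)$ defines a $k$-form of $T$, a quasi-split $k$-group $G^*$, and a Galois-stable conjugacy class of embeddings $T\to G^*$. This class has a rational member [Ko1, Cor. 2.2]. Over $E$, the pair $(G,T)$ is the twist of $(G^*,T)$ by a class in $H^1(E,T/Z)$. This class extends to $k$, because in (4) for $T/Z$ the summand at $v'$ maps onto the last term.

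We may therefore assume that $(G,T)$ is defined over $k$, and that $\Gamma_k$, $\Gamma_v$ and $\Gamma_{v'}$ have the same image in $\operatorname{Aut}X_*(T)$. In particular, $T$ is elliptic at $v'$.

Changing $\psi$ only reparametrizes the operators $C_\tau$. So we may assume that $\psi$ is the $v$-component of a character of $\mathbb A/k$, where $\mathbb A$ is the adele ring. By local constancy in $X$, we may assume $X\in\mathfrak t(k)$.

Put $f_v=f$. By (T1), choose a test family $f_{v'}$ with
$$O_{f_{v'}}(c,X')=\langle c,\kappa\rangle^{-1}$$
for $X'$ in a small neighbourhood $\omega$ of $X$ in $\mathfrak t(k_{v'})$. It is supported on geometric conjugates of $\omega$, hence on regular elliptic elements.

**Step 2: a global distribution.** Let $h=\bigotimes_{\nu\ne v,v'}f_\nu$ be a product of test families, with Schwartz functions at the archimedean places. For almost all $\nu$ we require $f_\nu$ to be $1_{\mathfrak g(\mathcal O_\nu)}$ on the trivial form and zero on the others.

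By Lang's theorem, a global cocycle $z$ is integrally trivial at almost all places. So $\mathbf f=f_v\otimes f_{v'}\otimes h$ gives a Schwartz–Bruhat function $\mathbf f_z$ on $\mathfrak g_z(\mathbb A)$, well defined up to $G_z(\mathbb A)$-conjugacy. It vanishes for all but finitely many $z\in H^1(k,G)$, by the Borel–Serre finiteness theorem [BS].

Use a $k$-rational volume form on $G$. Rescale the local Haar measures, independently of $z$, so that almost all $G(\mathcal O_\nu)$ have volume one. Put
$$J(\mathbf f)=\sum_{z\in H^1(k,G)}\ \int_{A(\mathbb A)G_z(k)\backslash G_z(\mathbb A)}\ \sum_{Y\in\mathfrak g_z(k)}\mathbf f_z(g^{-1}Y)\,dg.$$
Only regular elliptic $Y$ contribute, because of $f_{v'}$.

This converges absolutely, by the usual argument. On a Siegel set write $g=ag_0$, with $g_0$ in a compact set and $a$ in a real split torus, where $\alpha(a)$ is bounded below for all simple relative roots $\alpha$. The contributing $Y$ lie in a fixed lattice, and $|\mathbf f_z(g^{-1}Y)|\ll(1+\|a^{-1}Y\|)^{-n}$ for every $n$. An elliptic $Y$ lies in no proper rational parabolic subalgebra. So for each $\alpha$ it has a nonzero component in a negative root space involving $\alpha$, whence $\|a^{-1}Y\|\gg\alpha(a)$. It follows that $\|Y\|\ll(1+\|a^{-1}Y\|)^d$ for a fixed $d$. The inner sum of absolute values is therefore bounded, and the quotient has finite volume.

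Now unfold the integral. An extended class over $k$, with representative $(z,Y)$ and centralizer $S$, contributes
$$\operatorname{vol}\big(A(\mathbb A)S(k)\backslash S(\mathbb A)\big)\sum_{c\in H^1(k,S)}\prod_\nu O_{f_\nu}(cz,Y).$$
For almost all $\nu$, the function $c\mapsto O_{f_\nu}(cz,Y)$ on $H^1(k_\nu,S)$ is the characteristic function of the identity. Indeed, $Y$ has regular reduction. So its transporter to an integral stable conjugate is a torsor under a torus over $\mathcal O_\nu$, and has an integral point by Lang's theorem (compare [Ko2, §7]).

By (4) and orthogonality of characters,
$$J(\mathbf f)=\sum_{(z,Y)}m_S\sum_{\xi\in\pi_0(\hat S^{\Gamma_k})}\ \prod_\nu O^\xi_{z,Y}(f_\nu), \tag{5}$$
with constants $m_S>0$. The outer sum runs over the regular elliptic extended classes. This formula holds for any test family at $v$.

**Step 3: vanishing.** We claim that $J(f_v\otimes f_{v'}\otimes h)=0$ for every $h$.

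Suppose that $O^\xi_{z,Y}(f_{v'})\ne0$ in (5). Then $Y$ is geometrically conjugate to an element of $\omega$. This identifies $S$ with $T$ over $k_{v'}$, and by the choice of $f_{v'}$,
$$\xi\kappa^{-1}\in(\hat T^{\Gamma_{v'}})^0=(Z(\hat G)^{\Gamma_k})^0.$$
So the component of $\xi$ in $\hat S^{\Gamma_k}$ has a representative $\sim\kappa$. Since $f_v$ is null, $O^\xi_{z,Y}(f_v)=0$. This proves the claim.

By weak approximation, choose $\tau'\in k$ close to $\tau$ at $v$ and close to $0$ at $v'$, so that
$$C_{\tau'}f_v=C_\tau f_v,\qquad C_{\tau'}f_{v'}=f_{v'}.$$
Summation over $\mathfrak g_z(k)$ is invariant under the adelic operator $N_{\tau'}$, because $\tau'\in k$. It is invariant under $\mathcal F$ by Poisson summation. Both operators commute with $G_z(\mathbb A)$. Hence the integrand of $J$ is unchanged by $C_{\tau'}$, and for every $h$,
$$J(C_\tau f_v\otimes f_{v'}\otimes h)=J(f_v\otimes f_{v'}\otimes C_{-\tau'}h)=0.$$

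**Step 4: isolating one term.** Outside a large finite set of places, take the standard $f_\nu$, so that $O^\kappa_{1,X}(f_\nu)=1$. At the remaining places $\nu\ne v,v'$, take a nonnegative bump function at $X$ on the trivial form, whose compact support misses the other orbits in the stable class of $X$. Then $O^\kappa_{1,X}(f_\nu)>0$.

The supports project to a compact subset of $(\mathfrak g/\!/G)(\mathbb A)$, which contains finitely many rational points. Shrinking the support at one archimedean place, we exclude all of them except the image of $X$.

In (5) for $C_\tau f_v\otimes f_{v'}\otimes h$, only the class of $(1,X)$ now remains. Since $\hat T^{\Gamma_k}=\hat T^{\Gamma_{v'}}$, the factor at $v'$ is nonzero exactly when $\xi$ is the component of $\kappa$. Thus $J$ is a nonzero multiple of $O^\kappa_{1,X}(C_\tau f_v)$. By Step 3, this vanishes. ∎

The Fourier transform of the distribution $\psi(\frac12B(Y,Y))$ on $\mathfrak g_z(E)$ is $\lambda_z\psi(-\frac12B(Y,Y))$, where the constant $\lambda_z$ is the Weil index [We]. So $C_1$ is convolution with the latter function. Expanding $B(X-Y,X-Y)$ gives
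$$N_1C_1N_1=\lambda_z\mathcal F.$$
The function $B(Y,Y)$ is constant on extended classes. Hence $N_1$ preserves null families and multiplies $O^\kappa_{1,X}$ by a scalar. Proposition 2 therefore gives:

**Corollary 3.** *If $f$ is null, then $O^\kappa_{1,X}\big((\lambda_z\mathcal Ff_z)_z\big)=0$ for all regular $X\in\mathfrak t(E)$.*

## 4. Green functions

From now on $p>\dim\mathfrak g$. Take $\psi$ trivial on $\mathfrak p$ but not on $\mathcal O$.

For an embedding $b$ into $G_z$, let $\mathfrak k_b\supset\mathfrak k_b^+$ be the Moy–Prasad lattices of depths $0$ and $0+$ at $x_b$ in $\mathfrak g_z(E)$. Their quotient is $\mathfrak l(\mathbb F_q)$, where $\mathfrak l$ is the Lie algebra of the reductive quotient $L$ of $G_z^{\rm ad}$ at $x_b$. By (P1) and the root decomposition over $E^{\rm nr}$, the two lattices are each other's annihilators under $\psi\circ B$. Hence $B$ is nondegenerate on $\mathfrak l$, and
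$$\operatorname{vol}(\mathfrak k_b^+)=q^{-\dim\mathfrak l/2}.$$
The groups $L_b$ and $L$ have the same Green functions [DL, §4]. The $\mathbb F_q$-rank of $L$ is the $E$-rank of $G_z^{\rm ad}$.

Put $\ell(y)=-\sum_{i=1}^{p-1}(1-y)^i/i$. Since $p>\dim L$, a unipotent $u\in L$ has a logarithm: the unique nilpotent element with $\operatorname{ad}(\log u)=\ell(\operatorname{Ad}u)$.

**Springer's hypothesis** (Kazhdan [Kaz]; see [KV2, Appendix A] for a proof without a largeness assumption on $p$). *Let the centralizer of $\bar X\in\mathfrak l(\mathbb F_q)$ be a maximal torus $\bar S$. Then, for unipotent $u\in L(\mathbb F_q)$,*
$$Q^L_{\bar S}(u)=(-1)^{\operatorname{rk}_{\mathbb F_q}L-\operatorname{rk}_{\mathbb F_q}\bar S}\,q^{-\dim(L/\bar S)/2}\sum_{Y\in L(\mathbb F_q)\bar X}\psi(B(Y,\log u)). \tag{6}$$

### 4.1. A logarithm

Following [KV1], define $\Phi:G\to\mathfrak g$ by
$$B(\Phi(g),Y)=\operatorname{tr}\big(\ell(\operatorname{Ad}g)\operatorname{ad}Y\big).$$
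This morphism is equivariant, so it is defined on every $G_z$. It factors through $G^{\rm ad}$, where $\Phi(1)=0$ and $d\Phi_1=\mathrm{id}$. By (P1), it is defined over $\mathbb Z_p$ on the Chevalley model.

**Lemma 4.** *Let $u\in G_z(E)$ be strongly regular and topologically unipotent.*

1. *$\Phi$ is submersive at $u$, and $\Phi(u)$ is regular with the same centralizer as $u$.*
2. *$u\in K_b$ if and only if $\Phi(u)\in\mathfrak k_b$. In that case $\overline{\Phi(u)}=\log\bar u$.*

*Proof.* By (P2), $u\in K_b$ if and only if $u$ fixes $x_b$. So we may work with the image of $u$ in $H=G_z^{\rm ad}$.

Choose a finite extension $E'$, with integers $\mathcal O'$, which splits $T$ and the centralizer of $u$, and over which the rational point $x_b$ becomes hyperspecial. This point gives a Chevalley model of $H$. Its stabilizer is $H(\mathcal O')$, and $\mathfrak k_b=\mathfrak g_z(E)\cap\mathfrak g(\mathcal O')$.

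Let $T_0U$ be a Borel subgroup of this model, and let $\mathfrak u=\operatorname{Lie}U$. By the Iwasawa decomposition, after conjugating by $H(\mathcal O')$ we have $u=tn$ with $t\in T_0(E')$ and $n\in U(E')$. The element $t$ is conjugate to $u$. Thus it is regular, integral and congruent to $1$. Therefore $d\Phi_t$ is congruent to the identity, which proves submersivity.

By $T_0$-equivariance, $\Phi(t)\in\operatorname{Lie}T_0$. Contracting $U$ by a dominant cocharacter shows that $\Phi(tU)\subset\Phi(t)+\mathfrak u$. We obtain a $T_0$-equivariant $\mathcal O'$-morphism
$$U\to\mathfrak u,\qquad n\mapsto\Phi(tn)-\Phi(t).$$
In root coordinates, its $\alpha$-component has weight $\alpha$. It is therefore $d_\alpha n_\alpha$ plus an integral polynomial in coordinates of smaller height. Here $d_\alpha\equiv1$, by the congruence for $d\Phi_t$. So this morphism is an isomorphism over $\mathcal O'$.

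It follows that $u$ is integral if and only if $\Phi(u)$ is. It also follows that $\Phi:tU\to\Phi(t)+\mathfrak u$ is a $U$-equivariant bijection. So $\Phi(t)$, like $t$, has trivial centralizer in $U$, and hence is regular. The centralizer of $\Phi(u)$ is then a maximal torus containing that of $u$, and the two coincide.

Finally, the identity $\operatorname{ad}\Phi(n)=\ell(\operatorname{Ad}n)$ holds on $U$ in characteristic zero, since there $\ell(\operatorname{Ad}n)=\log\operatorname{Ad}n$. Hence it holds over $\mathcal O'$. So at every unipotent element of the special fibre of $H$, the identity holds and $\Phi$ takes a nilpotent value. Over $\bar{\mathbb F}_q$, the group $L$ embeds in this special fibre compatibly with reduction: it is generated by the torus and the root groups of the affine roots over $E^{\rm nr}$ that vanish at $x_b$. Restricting the identity to $\mathfrak l$ gives $\overline{\Phi(u)}=\log\bar u$. ∎

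### 4.2. The sign

We claim that, for every $G_z$ admitting an embedding $b$,
$$\lambda_z=e(G_z)\,\lambda_T, \tag{7}$$
with $\lambda_T\ne0$ independent of $z$.

Evaluating the definition of $\lambda_z$ on $1_{\mathfrak k_b^+}$ gives
$$\lambda_z=q^{-\dim\mathfrak l/2}\sum_{Y\in\mathfrak l(\mathbb F_q)}\psi\big(\tfrac12B(Y,Y)\big).$$
Decompose $\mathfrak l=\bar{\mathfrak t}\oplus\bar{\mathfrak t}^\perp$ using $b$. The first summand contributes a normalized Gauss sum $\lambda_T$, independent of $(z,b)$. The second has even dimension. It contributes $+1$ or $-1$ according as Frobenius preserves or exchanges its two families of maximal isotropic subspaces.

The sum $\mathfrak n$ of the positive root spaces is one such subspace. So the sign is $(-1)^d$, where $d=\dim\mathfrak n/(\mathfrak n\cap\operatorname{Fr}\mathfrak n)$. Now $d$ is the length of the relative position of a Borel subgroup containing the torus and its Frobenius transform. Its parity is therefore that of the difference between the $\mathbb F_q$-ranks of $L$ and of the torus. The torus is anisotropic, so $(-1)^d=e(G_z)$. This proves (7).

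### 4.3. The topologically unipotent case

**Proposition 5.** *On strongly regular topologically unipotent elements, $\sum_{[b]}\kappa(z,b)Q_b$ converges weakly to a locally constant function of type $\kappa$.*

*Proof.* Fewer than $q$ proper subspaces cannot cover an $\mathbb F_q$-vector space. So by (P1) there is $X_0\in\mathfrak t(\mathcal O)$ on which every root takes a unit value. No $w\ne1$ in $W$ fixes $\bar X_0$. Otherwise, averaging $X_0$ over the powers of $w$ would give a regular element fixed by $w$ in characteristic zero. Hence the centralizer of $\bar b(\bar X_0)$ in $L$ is a torus, and no two elements of $\omega=X_0+\mathfrak p\,\mathfrak t(\mathcal O)$ are geometrically conjugate.

Put $\Omega_b=K_b\cdot b(\omega)$. The operator $\operatorname{ad}b(X_0)$ is invertible on the root part of every Moy–Prasad quotient. So successive approximation gives
$$K_b^+\cdot b(\omega)=b(X_0)+\mathfrak k_b^+.$$
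Thus $\Omega_b$ is the preimage in $\mathfrak k_b$ of the orbit of $\bar b(\bar X_0)$. By Lang's theorem, this orbit is the same for $L_b(\mathbb F_q)$ and for $L(\mathbb F_q)$.

Consequently $\mathcal F1_{\Omega_b}$ is supported on $\mathfrak k_b$. There it equals $q^{-\dim\mathfrak l/2}$ times the exponential sum over this orbit. By (6) and Lemma 4,
$$Q_b(u)=q^{\dim\mathfrak t/2}\,e(G_z)\,(\mathcal F1_{\Omega_b})(\Phi(u)). \tag{8}$$

The elements of $\mathfrak g_z(E)$ that are geometrically conjugate into $\omega$ form a closed set. Each of them is $b(X)$ for a unique embedding $b$ and a unique $X\in\omega$. So the open sets $\Omega_b$, indexed by the classes $[b]$, partition this closed set. The sum
$$P_z=\sum_{[b]}\kappa(z,b)\,1_{\Omega_b}$$
is therefore locally finite, and its termwise Fourier transform converges weakly to $\mathcal FP_z$.

The invariant distribution $P_z$ is supported on the conjugates of a compact set. By Harish-Chandra [HC2, Thm. 4.4], $\mathcal FP_z$ is therefore a locally constant function on the regular set.

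For any test family $f'$, (3) shows that $\sum_z\int P_zf'_z$ is a constant multiple of $\int_\omega O^\kappa_{1,X}(f')\,dX$. By Corollary 3 and (7), the distributions $e(G_z)\mathcal FP_z$ together annihilate all null families. By (T2), they define a function of type $\kappa$.

Now pull back along $\Phi$. By Lemma 4, this map is a submersion that preserves centralizers, and it sends $(cz,u)$ to $(cz,\Phi(u))$. The proposition follows from (8). ∎

## 5. Descent: proof of Theorem 1

Fix a strongly regular pair $(z,\gamma)$ with centralizer $S$. Let $S_c$ be the maximal compact subgroup of $S(E)$. If $\gamma\notin A(E)S_c$, then all the $r_b$ vanish on a common neighbourhood of $\gamma$ in each $G_{cz}(E)$, and there is nothing to prove.

Otherwise, translating by $A(E)$, we may assume $\gamma\in S_c$. Write $\gamma=\delta u$ in $S_c$, with $\delta$ of finite order prime to $p$ and $u$ topologically unipotent. Let $M$ be the connected centralizer of $\delta$. For $y=cz$ with $c\in Z^1(E,S)$, it has an $E$-form $M_y\subset G_y$. The element $u$ is strongly regular in $M_y$, with centralizer $S$.

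An embedding $b'$ into $G_y$ lands in $M_y$ exactly when $\delta\in b'(T)$. In that case, write $[b']_M$ and $Q^M_{b'}$ for its class and its Green function relative to $M_y$.

We use the Deligne–Lusztig character formula [DL, Thm. 4.2]. For a Jordan decomposition $\bar\delta\bar u$ in $L_b(\mathbb F_q)$, with $C$ the connected centralizer of $\bar\delta$, it reads
$$R_b^\theta(\bar\delta\bar u)=\sum_{\bar b'}\theta(\bar b'^{-1}\bar\delta)\,Q^C_{\bar b'}(\bar u). \tag{9}$$
The sum is over the $C(\mathbb F_q)$-orbits of those $L_b(\mathbb F_q)$-conjugates $\bar b'$ of $\bar b$ whose image contains $\bar\delta$.

The following lift of (9) is the descent step of [KV1, DR].

**Lemma 6.** *For an embedding $b$ into $G_y$ and a topologically unipotent $u'\in M_y(E)$,*
$$r_b(\delta u')=\sum_{[b']_M\subset[b]}\theta(b'^{-1}\delta)\,Q^M_{b'}(u').$$

*Proof.* Write $K=K_b$. Both $\delta$ and $u'$ lie in the closed group generated by the compact element $\delta u'$. So the left side vanishes unless $\delta,u'\in K$. If $\delta\notin K$, the sum on the right is empty. Assume $\delta\in K$, and put
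$$I=\{k\in K: k^{-1}\delta k\in b(T)\},\qquad \bar I=\{\bar k\in L_b(\mathbb F_q):\bar k^{-1}\bar\delta\bar k\in\bar b(T)\}.$$

Each element of $T(\mathbb F_q)$ has a unique lift to $T(\mathcal O)$ of order prime to $p$. By the Schur–Zassenhaus theorem, two elements of $K$ of order prime to $p$ with the same reduction are $K_b^+$-conjugate. Hence $I\to\bar I$ is onto. If these sets are empty, both sides vanish. Otherwise we may replace $b$ within its class so that $\delta\in b(T)$.

The building of $M_y$ embeds in that of $G_y$, equivariantly and compatibly with apartments over $E^{\rm nr}$ [PY]. So all $b'$ in the sum determine the same point $x_b$ and the same parahoric subgroup $K^M\subset K$ of $M_y(E)$. Its reductive quotient is $C$, because a root is trivial on $\delta$ if and only if it is trivial on $\bar\delta$.

The order of the component group of the centralizer of $\delta$ divides $|W|$, so it is prime to $p$. Together with (P2) for $M_y$, this shows:

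(∗) Every topologically unipotent element of $K$ that commutes with $\delta$ lies in $K^M$.

In particular, both sides vanish unless $u'\in K^M$.

Suppose that $k_1,k_2\in I$ have the same reduction. Then $k_1^{-1}\delta k_1=k_2^{-1}\delta k_2$, by uniqueness of lifts. So $k_2k_1^{-1}\in K_b^+$ commutes with $\delta$, and it lies in $K^M$ by (∗). Therefore
$$K^M\backslash I\to C(\mathbb F_q)\backslash\bar I$$
is bijective. The source indexes the sum in the lemma, and the target indexes the sum in (9). Corresponding terms are equal. ∎

The $G(\bar E)$-conjugates of $a_0$ that land in $M$ form finitely many $M(\bar E)$-orbits $\mathfrak o$. The element $t_{\mathfrak o}=b'^{-1}(\delta)$ is the same for all $b'\in\mathfrak o$. Discard the orbits that have no rational member for any $y=cz$. In each remaining orbit choose a pair $(y_0,b_0)$.

The group $M_{y_0}$, with the torus $b_0(T)$, satisfies the hypotheses of Proposition 5. Its twist by $yy_0^{-1}$ is $M_y$. By (2), its weights $\kappa^M$ satisfy
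$$\kappa(y,b')=\kappa(y_0,b_0)\,\kappa^M(yy_0^{-1},b')\qquad(b'\in\mathfrak o).$$
Let $\Theta_{\mathfrak o}$ be the function that Proposition 5 gives for $(M_{y_0},b_0)$. Summing Lemma 6 over $[b]$, we get
$$\sum_{[b]}\kappa(y,b)\,r_b(\delta u')=\sum_{\mathfrak o}\theta(t_{\mathfrak o})\,\kappa(y_0,b_0)\,\Theta_{\mathfrak o}(yy_0^{-1},u'). \tag{10}$$
The series converges weakly in $u'$ on a small neighbourhood $\mathcal U$ of $u$ in $M_y(E)$. We shrink $\mathcal U$ so that the right side is constant on it.

The map $G_y(E)\times\mathcal U\to G_y(E)$ given by $(g,u')\mapsto g\delta u'g^{-1}$ is a submersion. It pulls $r_b$ back to $r_{g^{-1}b}(\delta u')$. The group $G_y(E)$ permutes the classes $[b]$ with open stabilizers and preserves their weights. So the pulled-back series converges weakly to the same constant.

Thus the series defining $\Theta(y,\cdot)$ converges weakly near $\gamma$ to a constant, and $\Theta(cz,\gamma)$ is the right side of (10) at $u'=u$. By Proposition 5, each summand, as a function of $c$, is a combination of characters $\langle c,\xi\rangle$. Here $\xi\in\hat S^\Gamma$ is obtained from $\kappa$ by $b_0$ followed by a conjugation in $M(\bar E)$. Every such $\xi$ satisfies $\xi\sim\kappa$ in $G$. This proves Theorem 1. ∎

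## 6. Proof of the Main Theorem

Write $\chi=\chi_{a_0,\kappa,\theta}$ and $\chi'=\chi_{a_0',\kappa,\theta}$. By Harish-Chandra [HC1], these are locally integrable functions, locally constant on the regular sets.

**Step 1: the characters as series.** The representation $\pi_{a,\theta}$ is compactly induced from a representation of $Z(E)K_a$ with character $e(G)r_a$. It is the direct sum of the translates of that representation, indexed by $g\in G(E)/Z(E)K_a$. These cosets also index the classes $[ga]$.

For a test measure $\phi$, the operator $\pi_{a,\theta}(\phi)$ has finite rank. So almost all its diagonal blocks vanish, and its trace is $e(G)\sum_g\int r_{ga}\,\phi$. Hence, weakly,
$$\chi=\sum_{[b]}\langle\operatorname{inv}(b,a_0),\kappa\rangle\,r_b, \tag{11}$$
and likewise for $\chi'$.

**Step 2: the auxiliary group.** Put $\tilde G=(G\times T)/Z$, with $Z$ embedded diagonally. It contains $G$ and has the same derived group. Its centre is isomorphic to $T$, hence connected. For a maximal torus $S\subset G$, put $\tilde S=(S\times T)/Z$.

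The torus $\tilde T$ is unramified and elliptic. It has a retraction
$$m:\tilde T\to T,\qquad m(t_1,t_2)=t_1t_2^{-1}.$$
Let $\tilde\theta$ and $\tilde\kappa$ be the pullbacks of $\theta$ and $\kappa$ along $m$. Let $\tilde\Theta$ be the function given by Theorem 1 for $(\tilde G,\tilde T,\tilde\theta,\tilde\kappa)$.

The elements $z_\sigma=(t_\sigma,t_\sigma)$ form a cocycle in $\ker m\cong T/Z$, and $\varphi$ identifies $G_z\subset\tilde G_z$ with $G'$. We claim that, on strongly regular elements,
$$\chi=\tilde\Theta(1,\cdot)|_{G(E)},\qquad \chi'=\tilde\Theta(z,\cdot)|_{G'(E)}. \tag{12}$$

Embeddings $b$ into $G'$ correspond bijectively to embeddings $\tilde b=(b,\mathrm{id})$ into $\tilde G_z$. Since $m(z_\sigma)=1$, the weight of $\tilde b$ is $\langle\operatorname{inv}(b,a_0'),\kappa\rangle$. We have
$$\tilde G_z=G'\rtimes\tilde b(\ker m),\qquad K_{\tilde b}=K_b\cdot\tilde b(\tilde T(\mathcal O)).$$
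So classes of embeddings correspond, and $\tilde b(\tilde T(E))K_{\tilde b}$ meets $G'(E)$ in $b(T(E))K_b$.

The groups $L_b\subset L_{\tilde b}$ have the same derived group, so $R^{\tilde\theta}_{\tilde b}$ restricts to $R^\theta_b$ by (9). Therefore
$$r_{\tilde b}(g\zeta)=r_b(g)\,\tilde\theta(\zeta)\qquad(g\in G'(E),\ \zeta\in Z(\tilde G)(E)).$$
Pull back the series for $\tilde\Theta(z,\cdot)$ along the submersion $(g,\zeta)\mapsto g\zeta$ and compare with (11). This gives the second identity in (12). The first is the case of the trivial twisting.

**Step 3: the meaning of type $\tilde\kappa$.** Let $\gamma\in G(E)$ be strongly regular with centralizer $S$. Let $\tilde\xi$ be a $\Gamma$-invariant element of the dual torus of $\tilde S$ with $\tilde\xi\sim\tilde\kappa$. This means that, for some conjugation $j:S\to T$, the element $\tilde\xi$ is the pullback of $\kappa$ along
$$\tilde S\to T,\qquad (x,t)\mapsto j(x)t^{-1}. \tag{13}$$
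Let $\xi\in\hat S^\Gamma$ be its restriction to $X_*(S)$.

Transported by $j$, the Galois action on $\tilde S$ becomes $w_\sigma\sigma$ on $\tilde T$, with $w_\sigma\in W$. Both this action and the original one fix $\tilde\kappa$. So $w_\sigma$ fixes $\tilde\kappa$.

Since $\tilde G$ has connected centre, its dual group has simply connected derived group. By Steinberg's theorem, centralizers of semisimple elements in such a group are connected [SS, II.3.9]. So $w_\sigma$ is a product of reflections in roots $\alpha$ with $\tilde\kappa(\alpha^\vee)=\kappa(\alpha^\vee)=1$. That is, $w_\sigma$ lies in the Weyl group of $\hat G^0_s$. Hence $j$ identifies $\mathcal E_{(\gamma,\xi)}$ with $\mathcal E$.

We may therefore use this $j$ in (1). Let $\gamma'=\varphi(g\gamma g^{-1})\in G'(E)$. By (2), the position of $(z,\gamma')$ relative to $(1,\gamma)$ is the class
$$c=(g^{-1}t_\sigma\sigma(g),\,t_\sigma)\in H^1(E,\tilde S).$$
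This is the image under $R\to\tilde S$ of the class in (1). By (13), $\tilde\xi$ pulls back to $\kappa_j$. Hence
$$\langle c,\tilde\xi\rangle=\Delta(\gamma',\gamma;\xi). \tag{14}$$

**Step 4: conclusion.** By Theorem 1, there are constants $n_i$ and elements $\tilde\xi_i$ as in Step 3 such that
$$\tilde\Theta(c,\gamma)=\sum_in_i\langle c,\tilde\xi_i\rangle\qquad\text{for all }c\in H^1(E,\tilde S).$$
Sum over the conjugacy classes in the stable class of $\gamma$. By (12),
$$\sum_{\gamma_1}\chi(\gamma_1)O_{\gamma_1}(\phi)=\sum_in_i\,O^{\xi_i}_\gamma(\phi).$$
If $\gamma$ has a stable conjugate $\gamma'\in G'(E)$, then (12) and (14) also give
$$\sum_{\gamma_1'}\chi'(\gamma_1')O_{\gamma_1'}(\phi')=\sum_in_i\,\Delta(\gamma',\gamma;\xi_i)\,O^{\xi_i}_{\gamma'}(\phi').$$

Let $\phi$ and $\phi'$ be indistinguishable. By Step 3, $\mathcal E_{(\gamma,\xi_i)}\cong\mathcal E$ for every $i$. So the two expressions are equal when $\gamma'$ exists, and the first vanishes when it does not. Exchanging $G$ and $G'$, a stable class that occurs only in $G'(E)$ also contributes zero.

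By the Weyl integration formula, $\chi(\phi)$ and $\chi'(\phi')$ are the integrals of these expressions over the strongly regular stable classes. The measure is the same for both groups: near the class of $\gamma$ it is
$$\big|\det\big(1-\operatorname{Ad}x\mid\operatorname{Lie}G/\operatorname{Lie}S\big)\big|\,dx,\qquad x\in S(E).$$
Therefore $\chi(\phi)=\chi'(\phi')$. ∎
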